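\documentclass[12pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Av}{Av}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
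\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\bu}{\mathbf u}
\newcommand{\fd}{\mathfrak d}
\newcommand{\tV}{\widetilde V}
\newcommand{\tX}{\widetilde X}

\title{Average size of 2-Selmer groups of hyperelliptic Jacobians over function fields of any characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a global function field and a genus $n\ge1$. We prove that the 2-Selmer groups of Jacobians of hyperelliptic curves with a marked Weierstrass point have average size exactly $3$. If a non-Weierstrass point is marked as well, the average is exactly $6$. Both formulas come with a power-saving error term. The constant field is arbitrary, and in particular it may have characteristic $2$.
\end{abstract}

\tableofcontents

\section{Introduction}

For an abelian variety $A$ over a global field $K$, the rank of $A(K)$ is usually bounded by means of the finite group
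$$\Sel_2(A)=\ker\Big(H^1(K,A[2])\to\prod_vH^1(K_v,A)\Big).$$
We use flat cohomology, so the definition also applies in characteristic $2$. This group is an extension of the 2-torsion of the Tate--Shafarevich group by $A(K)/2A(K)$. The model of Poonen and Rains \cite{PR} suggests that its average size is $3$ for Jacobians of hyperelliptic curves with a rational Weierstrass point, and that a marked non-Weierstrass point doubles this number.

Over $\mathbb Q$, Bhargava and Shankar \cite{BS} proved that the average for elliptic curves is $3$. In higher genus the upper bounds $3$ and $6$ are due to Bhargava and Gross \cite{BG} and to A.~N.~Shankar \cite{Sha}. Over function fields, Selmer averages of elliptic curves were studied by de Jong \cite{dJ}, by Ho, Le Hung and Ngo \cite{HLN}, and by Thorne \cite{Tho}.

Our starting point is the paper of Dao \cite{Dao}, which treats both hyperelliptic families over $K=\F_q(C)$. For $q$ large in terms of the genus, and with some characteristics excluded, it bounds the two averages above by quantities that tend to $3$ and $6$ as $q\to\infty$. It finds the exact values for curves with square-free discriminant. Two later results are close to ours. Bhargava, Shankar and Wang \cite[Theorem 6.1]{BSW} prove the upper bound $3$ for monic odd degree curves over any global field of characteristic not $2$, and leave the lower bound open. Achenjang \cite{Ach} allows characteristic $2$ in genus one and proves the upper bound $1+2\zeta_C(2)\zeta_C(10)$.

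We determine both averages over every global function field. Each marked curve $H$ over $K=\F_q(C)$ defines a line bundle $\cL_H$ on $C$, whose degree is its height (Definition \ref{def:height} and \S\ref{sec:height2}). In the characteristics considered in \cite{Dao}, this is the height used there. For a finite set $\mathcal F$ of isomorphism classes of marked curves, put
$$\Av(\mathcal F)=\sum_{H\in\mathcal F}\frac{|\Sel_2(J_H)|}{|\Aut H|}\Big/\sum_{H\in\mathcal F}\frac1{|\Aut H|},$$
where $J_H$ is the Jacobian and automorphisms fix the marked points. Section 2 proves the following.

\begin{theorem}\label{thm:1}
Let $q$ be any prime power and let $n\ge1$. There is $\delta>0$ such that, for every line bundle $\cL$ on $C$ of large degree $d$, the hyperelliptic curves of genus $n$ with a marked rational Weierstrass point $O$ satisfy
$$\Av\{(H,O):\cL_H\cong\cL\}=3+O(q^{-\delta d}).$$
\end{theorem}

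Section 3 treats the second family.

\begin{theorem}\label{thm:2}
In the same setting, the curves with a marked rational Weierstrass point $O$ and a marked rational non-Weierstrass point $P$ satisfy
$$\Av\{(H,O,P):\cL_H\cong\cL\}=6+O(q^{-\delta d}).$$
\end{theorem}

Both theorems remain true when congruence conditions are imposed at finitely many places, and we prove them in that form.

\begin{corollary}\label{cor:main}
The same two formulas hold for the curves of height at most $d$. The limit superior of the average rank of $J_H(K)$ is at most $3/2$ in the first family and at most $5/2$ in the second.
\end{corollary}

\emph{Discussion of the method.} The Vinberg representations used in \cite{BG,Dao,Sha} come from involutions, and that construction needs $2$ to be invertible. We use pencils of quadratic forms over $\Z$ in which the square has not been completed. For $n=1$ these are the generalized binary quartics of \cite{CFS,Ach}. The relation between pencils and hyperelliptic Jacobians is classical: see Reid \cite{Rei}, Wang \cite{Wan} and, in characteristic $2$, Bhosle \cite{Bho}. We derive the version we need from hyperbolic reduction (compare \cite{Kuz}) and Gauss composition \cite{Kne,Woo}. This also gives an integral representative of each Selmer element without enlarging the discriminant.

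We count these representatives with the weights of \cite{BS}, summing over principal bundles as in \cite{HLN,Dao}. Two difficulties arise in characteristic $2$. First, $J(K_v)/2J(K_v)$ is infinite, so the usual local mass formula is meaningless. We integrate instead over a scheme which is a torsor both under the Jacobian and under the linear group. Second, that group is not reductive, so non-split extensions of bundles occur. We control them by the injectivity of Frobenius on the cohomology of negative bundles, an idea that goes back to Tango \cite{Tan}. The lower bound uses the sieve of Ekedahl \cite{Eke} together with Poonen's differentiation argument \cite{Poo}. For the error term we expand the weights in periodic functions, as Shankar and Taniguchi \cite{ST} do for elliptic curves over $\mathbb Q$.

\emph{Discussion of the results.} As in earlier work, the constants arise as $2+1$ and $4+2$: a Tamagawa number plus the number of Selmer elements supplied by the marked points. They are unchanged in characteristic $2$, although $J[2]$ is then non-reduced. To our knowledge, for $n\ge2$ in characteristic $2$ it was not known that either average is bounded.

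\begin{remark}
We make no attempt to optimize $\delta$. The method concerns the first moment only and says nothing about the higher moments predicted in \cite{PR}.
\end{remark}

\subsection*{Notation}
The curve $C$ is smooth, projective and geometrically connected of genus $g$ over $\F_q$, of characteristic $p$. It need not have a rational point. At a place $v$ we write $K_v,\cO_v,\varpi_v,q_v$ for the completion, its ring of integers, a uniformizer and the size of the residue field. We put $\widehat\cO=\prod\cO_v$, $N=2n+1$ and $x_+=\max(x,0)$. For $n=1$, a pair $(H,O)$ is an elliptic curve. Implied constants and $\delta$ depend only on $C$, $n$ and the congruence conditions, and $\delta$ may decrease from line to line. The \emph{radical} of a quadratic form $Q$ over a field, with polar form $B$, is $\{e:Q(e)=0,\ B(e,\cdot)=0\}$.

\section{Hyperelliptic curves with a marked Weierstrass point}

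\subsection{Weierstrass equation and height}

Let $S$ be the affine space over $\Z$ of equations $a=(h,f)$,
$$y^2+h(x)y=f(x),\qquad h=\sum_{i=0}^na_{2i+1}x^{n-i},\quad f=x^N+\sum_{i=1}^Na_{2i}x^{N-i}.$$
An equation defines a double cover $\pi:H_a\to\PP^1$. Its geometric fibres over $S$ are integral, and it is smooth along the section $O$ above $\infty$. The curve is smooth exactly over the open set $S^\circ$ where $\Delta=2^{4n}\operatorname{disc}(f+h^2/4)\in\Z[S]$ is invertible. Every pair $(H,O)$ over a field has such an equation. Isomorphisms are composed of \emph{scalings} $\lambda\cdot(a_j)=(\lambda^ja_j)$ and \emph{substitutions} $(x,y)\mapsto(x+b,y+r(x))$ with $\deg r\le n$. For these facts see \cite{Loc}. Under scaling, $b$ has weight $2$ and $r$ has the same weights as $h$. The substitutions with $b=0$ form a vector group $U$, acting by
$$r\cdot(h,f)=(h+2r,\ f-hr-r^2).$$

\begin{lemma}\label{lem:sep}
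A substitution over a local field that relates two integral equations is integral.
\end{lemma}
\begin{proof}
Suppose not. Over a finite extension, scale by some $\lambda$ with $|\lambda|<1$ so that $(b,r)$ becomes integral with nonzero reduction. Both equations now reduce to $y^2=x^N$. Hence $2\bar r=0$ and $(x+\bar b)^N-\bar r^2=x^N$. In odd residue characteristic this gives $\bar r=\bar b=0$. In residue characteristic $2$, differentiation gives $\bar b=0$, and then $\bar r=0$. Both are contradictions.
\end{proof}

\begin{definition}\label{def:height}
Let $a\in S^\circ(K)$ be an equation of $(H,O)$. For each $v$, choose $\lambda_v\in K_v^\times$ of largest valuation such that some substitution carries $a$ into $\lambda_v\cdot S(\cO_v)$. The lattices $\lambda_v\cO_v$ define a line bundle $\cL_H$. The \emph{height} of $(H,O)$ is $\deg\cL_H$.
\end{definition}

An equation over $\cO_v$ is \emph{minimal} if no substitution carries it into $\varpi_v\cdot S(\cO_v)$. Let $\Theta_v$ be the set of minimal equations. By Lemma \ref{lem:sep} it is defined modulo $\varpi_v^{2N}$. A non-minimal equation reduces into the orbit of $y^2=x^N$ under substitutions, which has codimension at least $2n$. In particular $\vol\Theta_v\ge1-q_v^{-2n}$. To impose \emph{congruence conditions} means to replace finitely many $\Theta_v$ by nonempty compact open subsets that are stable under integral substitutions and unit scalings. In all cases $\prod\vol\Theta_v>0$.

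Fix $\cL$ of degree $d>2g$, given by an id\`ele $\lambda$. Put $S(\cL)=S(K)\cap\lambda\cdot S(\widehat\cO)$, define $U(\cL)$ in the same way, and let
$$\cA_\cL=\{a\in S^\circ(K):\lambda_v^{-1}\cdot a\in\Theta_v\text{ for all }v\}\subset S(\cL).$$

\begin{proposition}\label{prop:eq}
The average in Theorem \ref{thm:1} is the unweighted average of $|\Sel_2(J_a)|$ over $a\in\cA_\cL$.
\end{proposition}
\begin{proof}
If $\cL_H\cong\cL$, then by Lemma \ref{lem:sep} the local minimal equations of $H$ form a torsor under the group of substitutions twisted by $\cL$. This group is filtered by positive powers of $\cL$, whose $H^1$ vanishes. So $H$ has an equation in $\cA_\cL$. By the same lemma, all such equations form one orbit under the finite group of triples $(u,b,r)\in\F_q^\times\times H^0(\cL^2)\times U(\cL)$, with stabilizer $\Aut(H,O)$.
\end{proof}

\subsection{2-Selmer group and flat cohomology}

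Let $J\to S^\circ$ be the relative Jacobian. Multiplication by $2$ on $J$ is faithfully flat in every characteristic. So if $J$ acts on itself by $(P',P)\mapsto P+2P'$, the quotient stack is $BJ[2]$. On points over a field $F$, the quotient map is the Kummer map
$$\kappa:J_a(F)\to H^1(F,J_a[2]).$$
The group $\Sel_2(J_a)$ consists of the classes that lie in the image of $\kappa$ at every place. Our first task is to write $BJ[2]$ as the quotient of an open subset of an affine space by a linear group.

\subsection{Pencils of quadrics and the odd orthogonal group}

Let $W=\Z^N$ with the form $Q_\infty=\xi_0^2+\sum_{i=1}^n\xi_i\xi_{-i}$, and pull this form back to $E=\Z\bu\oplus W$. Let $V$ be the affine space of quadratic forms $X$ on $E$ with $X(\bu)=1$. Thus
$$X=z^2+\ell z+\psi,\qquad\ell\in W^*,\quad\psi\in\Sym^2W^*.$$
The automorphisms of $E$ of determinant $1$ that fix $\bu$ and $Q_\infty$ form the smooth group
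$$G=\Hom(W,\Z\bu)\rtimes\SO(W),$$
which acts on $V$. To $X$ we attach the pencil $Q_x=X-xQ_\infty$. We write $B_x$ for the polar form of $Q_x$, including $x=\infty$.

The following observation lets us divide by $2$ in universal formulas:
\begin{equation}\label{eq:half}
\text{on a smooth $\Z$-scheme, $b^2\equiv h^2\bmod4$ implies that $b-h$ is uniquely divisible by $2$.}
\end{equation}
Consider a form in $2m$ variables with upper triangular matrix $T$, and put $T'=T-T^t$. Modulo $4$ we have
$$\det(T+T^t)\equiv\det T'+2\operatorname{tr}(\operatorname{adj}(T')T^t)=(1-2m)\det T'.$$
So the discriminant $D=(-1)^m\det(T+T^t)$ equals $h^2+4f$, where $h=\Pf T'$ and $f$ is a polynomial in $T$ over $\Z$. By \eqref{eq:half}, applied to the universal change of basis, the algebra $y^2+hy=f$ does not depend on the basis up to isomorphism. Adding a hyperbolic plane does not change it.

For $Q_x$ this construction gives $D_X=h_X^2+4f_X$, with $\deg h_X\le n$ and $f_X$ monic of degree $N$. Put $a_X=(h_X,f_X)$ and $\Delta(X)=\Delta(a_X)$. The equation $a_X$ is $G$-invariant only up to $U$, so we introduce
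$$\tV=V\times U\longrightarrow S,\qquad\tX=(X,r)\longmapsto r\cdot a_X.$$
By \eqref{eq:half}, a point of $\tV$ over a smooth $\Z$-scheme is a triple $(X,h,f)$ with $h^2+4f=D_X$. Hence the action of $G$ lifts to an action on $\tV$ over $S$, commuting with $U$. Scalings act on $V$ by $(\ell,\psi)\mapsto(\lambda\ell,\lambda^2\psi)$. They normalize $G$ and commute with $\tV\to S$. Let $V^\circ$ and $\tV^\circ$ be the preimages of $S^\circ$.

A subspace of $E$ is \emph{isotropic} if both $X$ and $Q_\infty$ vanish on it. A \emph{singular vector} is a nonzero isotropic vector in the kernel of some $B_x$. Then $x\ne\infty$, because the radical of $Q_\infty$ is spanned by $\bu$.

\begin{lemma}\label{lem:sing}
Let $X\in V(k)$ with $k$ algebraically closed.
\begin{itemize}
\item[(a)] $X\in V^\circ$ if and only if $X$ has no singular vector. In that case $D_X\ne0$.
\item[(b)] Let $I\ne0$ be isotropic and orthogonal to $I'$ for all $B_x$, with $\dim I+\dim I'\ge2n+2$. Then $I$ contains a singular vector.
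\item[(c)] Suppose $D_X\neq0$, and let $\Lambda$ be an isotropic $n$-space containing no singular vector. Then the $n(n+1)$ equations for isotropy on the Grassmannian have independent differentials at $\Lambda$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $e$ be singular, say for $x=0$, and take it as first basis vector. The first row of the triangular matrix of $Q_x$ is divisible by $x$ and has diagonal entry zero. By homogeneity in this row, $x\mid h$ and $x^2\mid f$. So the curve is singular.

Conversely, suppose there is no singular vector, and fix $x_0\in k$. The radical of $Q_{x_0}$ is zero or is spanned by a vector $e$ with $Q_\infty(e)\ne0$. Over $k[[x-x_0]]$ we can therefore split off $n$ hyperbolic planes from $Q_x$, leaving a binary form $[b_1,b_2,b_3]$. Either its discriminant is a unit, or we may assume that $b_1$ is a unit, $b_2(x_0)=b_3(x_0)=0$ and $b_3'(x_0)=-Q_\infty(e)$. In both cases $y^2+b_2y+b_1b_3=0$ is smooth above $x_0$.

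Finally, $D_X=0$ forces characteristic $2$ and $h=0$. The curve is then singular above the zeros of $f'$.

(b) The pencil of maps $B_x:I\to(E/I')^*$ cannot be injective at every $x\in\PP^1$.

(c) Choose members $B,B'$ spanning the pencil, with $B$ invertible. A relation between the differentials is a pair of symmetric tensors $s,s'\in\Lambda\otimes\Lambda$ with $Bs+B's'=0$, where tensors are viewed as maps $E^*\to E$. Put $T=B^{-1}B'$. Since $s=-Ts'$ is symmetric, $Ts'=s'T^t$, so $T$ preserves the image of $s'$. An eigenvector in this image would be a singular vector in $\Lambda$. Hence $s'=s=0$.
\end{proof}

\subsection{Stabilizer group and 2-torsion subgroup}

Let $Z$ be the $\Z$-scheme of pairs $(\tX,\Lambda)$ with $\tX\in\tV^\circ$ and $\Lambda\subset E$ isotropic of rank $n$. By Lemma \ref{lem:sing}, $Z\to\tV^\circ$ is smooth and projective of relative dimension $n$.

\begin{proposition}\label{prop:torsor}
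There is a $G$-torsor $\rho:Z\to J$ over $S^\circ$. There is also an action of $J$ on $Z$, commuting with $G$, that makes $Z\to\tV^\circ$ a $J$-torsor and satisfies $\rho(\Lambda+P)=\rho(\Lambda)+2P$. Both are compatible with the substitutions in $U$.
\end{proposition}
\begin{proof}
\emph{Step 1: reduction to binary forms.} Let $T$ be any scheme, and let $\mathrm{pr}:\PP^1_T\to T$ be the projection. Consider a bundle $\cE$ of rank $2n+2$ on $T$, a pencil of quadratic forms on it, and an isotropic subbundle $\Lambda$ of rank $n$. Put $R=\cE/\Lambda$, and assume that the map $\beta:R\otimes\cO\to\Lambda^*\otimes\cO(1)$ given by the polar form is surjective. Then $M=\ker\beta$ has rank $2$ and inherits a quadratic form $\varphi:M\to\cO(1)$. Moreover $\det M=\det\cE\otimes\cO(-n)$. Locally the pencil is the sum of $\varphi$ and the hyperbolic form on $\Lambda$, so the two discriminants agree.

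We claim that this is an equivalence onto the pairs $(M,\varphi)$ for which $M^*$ is fibrewise globally generated of degree $n$. The data $(\Lambda,R,\beta)$ and the bundle $M$ determine each other through the resolution
$$0\to\Lambda(-1)\to R^*\otimes\cO\to M^*\to0,\qquad R^*=\mathrm{pr}_*M^*.$$
Take its symmetric square and twist by $\cO(1)$. The term $\wedge^2\Lambda\otimes\cO(-1)$ has no cohomology, so we obtain an exact sequence
$$0\to\Hom(R,\Lambda)\to\Sym^2R^*\otimes H^0(\cO(1))\to\mathrm{pr}_*\big((\Sym^2M^*)(1)\big)\to0.$$
A pencil on $\Lambda\oplus R$ with given $\beta$ is a section of the middle term, and the first term acts by change of splitting. So $\varphi$ determines the pencil locally up to unique isomorphism. This proves the claim. The equivalence commutes with base change.

\emph{Step 2: Gauss composition.} Now let $T$ be smooth over $\Z$, and let $(h,f)\in S^\circ(T)$. A line bundle $\cM$ of degree $1$ on $H$, together with an isomorphism $\nu:\Nm\cM\cong\cO(1)$, gives the bundle $M=\pi_*\cM$, the form $\varphi=\nu\circ\Nm$, and an isomorphism $\det M\cong\cO(-n)$. The discriminant is $h^2+4f$.

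Conversely, take a form with this discriminant, written locally as $[b_1,b_2,b_3]$ in a basis of determinant $1$. By \eqref{eq:half} there is a unique endomorphism $y$ of trace $-h$ with $e\wedge ye=\varphi(e)$, namely
$$y=\begin{pmatrix}-(b_2+h)/2&-b_3\\ b_1&(b_2-h)/2\end{pmatrix}.$$
It satisfies $y^2+hy=f$. It makes $M$ a $T$-flat module on $H$ that is fibrewise torsion free of rank one, hence a line bundle. The two constructions are mutually inverse, as in \cite{Kne,Woo}.

The norm form of an integral double cover is generically anisotropic. So no fibre of $M$ contains a line bundle of positive degree, and $M^*$ is globally generated.

\emph{Step 3: the vector $\bu$.} For a pencil with discriminant $h^2+4f$ the curve is smooth, so $\beta$ is surjective by Lemma \ref{lem:sing}(a) whenever the pencil comes from $Z$. It remains to account for $\bu$. At $\infty$, the form $\varphi$ is the norm form of $\cM|_{2O}$. So the radical of $Q_\infty$ is a line subbundle of $\cE$, identified with $\cM(-O)|_O$. If $\bu$ generates it, comparing leading coefficients of the discriminant gives
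\begin{equation}\label{eq:lead}
X(\bu)\cdot\operatorname{hd}(Q_\infty\text{ on }\cE/\bu)=1.
\end{equation}
Here $\operatorname{hd}$ is the half-discriminant, normalized to be $1$ on $W$. Given $\cM$ and $\bu$, there is thus a unique $\nu$ with $X(\bu)=1$. For that $\nu$, the triple $(\cE,\bu,Q_\infty)$ with its volume form is \'etale locally isomorphic to $(E,\bu,Q_\infty)$.

Hence $[Z/G](T)$ is the groupoid of line bundles $\cM(-O)$ of degree zero rigidified along $O$, which is $J(T)$. Both $[Z/G]$ and $J$ are smooth over $\Z$, and the equivalence is natural in $T$. So $[Z/G]\cong J$. This defines $\rho$.

\emph{Step 4: the action of $J$.} The scheme $Z$ is nonempty, connected and regular, and it surjects onto the connected scheme $\tV^\circ$. In characteristic zero, the maximal linear spaces in a smooth intersection of two quadrics in $\PP^{2n+1}$ form an abelian variety \cite{Rei}. A smooth projective scheme with a section over a connected noetherian base is an abelian scheme as soon as one geometric fibre is an abelian variety \cite[Theorem 6.14]{MFK}. So $Z\times_{\tV}Z\to Z$ is an abelian scheme, and
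$$\phi(\Lambda,\Lambda')=\rho(\Lambda')-\rho(\Lambda)$$
is a homomorphism from it to the pullback of $J$.

At the geometric generic point we can complete the square. The stabilizer of $\tX$ is then the centralizer in $\SO(W)$ of a self-adjoint operator with distinct eigenvalues, which is $(\Z/2)^{2n}$. Since $\rho$ is a $G$-torsor, this group acts simply transitively on the fibres of $\phi$. Therefore $\phi$ is generically an isogeny whose kernel is the full 2-torsion. Thus $\phi=2\iota$ for a unique isomorphism $\iota$ at the generic point of $Z$.

Homomorphisms of abelian schemes extend over a normal base \cite[I.2.7]{FC}, so $\iota$ is an isomorphism over $Z$. By uniqueness it is $G$-invariant. The expression $\iota(\Lambda,\Lambda')+\iota(\Lambda',\Lambda'')-\iota(\Lambda,\Lambda'')$ is killed by $2$ and vanishes on the diagonal. So it vanishes in characteristic zero, and hence everywhere. Thus $\iota$ is the difference map of the required torsor. Every step is compatible with substitutions in $U$.
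\end{proof}

We call $X$ \emph{soluble} over a field $F$ if it has an isotropic $n$-space over $F$. Scalings preserve solubility. The proposition gives
$$[\tV^\circ/G]=[Z/(G\times J)]\cong BJ[2],$$
which has the following consequences.

\begin{corollary}\label{cor:orbits}
The map $\tV^\circ\to S^\circ$ is smooth and surjective, and the action map $G\times\tV^\circ\to\tV^\circ\times_S\tV^\circ$ is finite. Let $F$ be a field and $a\in S^\circ(F)$.
\begin{itemize}
\item[(a)] The $G(F)$-orbits in $\tV_a(F)$ correspond to those classes in $H^1(F,J_a[2])$ whose associated $G$-torsor is trivial. Their stabilizers are $J_a[2](F)$.
\item[(b)] An orbit is soluble if and only if its class lies in the image of $\kappa$. If $\Lambda$ is an isotropic $n$-space, the class is $\kappa(\rho(\Lambda))$.
\item[(c)] If $F$ is finite, there are $|J_a[2](F)|$ orbits, each of size $|G(F)|/|J_a[2](F)|$.
\end{itemize}
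\end{corollary}

Part (c) uses Lang's theorem for $G$ and $J_a$.

\subsection{Integral orbits and local densities}

In this subsection $k$ is a finite extension of $\F_q$, $\cO=k[[\varpi]]$ and $F=k((\varpi))$. By Lemma \ref{lem:sep}, a point $\tX\in\tV(F)$ with integral equation is integral if and only if $X$ is integral.

\begin{proposition}\label{prop:int}
Let $a\in S(\cO)\cap S^\circ(F)$. Every point of $J_a(F)$ is $\rho(\tX,\Lambda)$ for some $\tX\in\tV_a(\cO)$.
\end{proposition}
\begin{proof}
The model $\mathcal H$ over $\cO$ defined by $a$ is Cohen--Macaulay and is smooth outside finitely many closed points, so it is normal. Represent the given point as $\cM(-O)$, and extend $\cM$ to a reflexive sheaf on $\mathcal H$. Then $M=\pi_*\cM$ is reflexive on the regular surface $\PP^1_\cO$, hence locally free.

Outside finitely many points $\cM$ is invertible, and there we can choose $\nu:\Nm\cM\cong\cO(1)$. The form $\varphi$ and the isomorphism $\det M\cong\cO(-n)$ extend across the missing points. The special fibre of $\mathcal H$ is geometrically integral, so $M^*$ is fibrewise globally generated, as in Step 2 above. Step 1 now gives a pencil on an $\cO$-lattice $\cE$ with a volume form.

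Let $\bu\in\cE$ be a primitive vector in the radical of $Q_\infty$. Identity \eqref{eq:lead} holds over $F$ by specialization. Both of its factors are integral, so both are units. Rescale $\nu$ so that $X(\bu)=1$. Then $(\cE,\bu,Q_\infty)$ defines a $G$-torsor over $\cO$, which is trivial by Lang's theorem and Hensel's lemma. A trivialization gives $X\in V(\cO)$.
\end{proof}

For $X\in V(\cO)$ with $\Delta(X)\ne0$, put
$$m(X)=|\{\gamma\in G(\cO)\backslash G(F):\gamma X\in V(\cO)\}|.$$
Let $w(X)=1/m(X)$ if $X$ is soluble over $F$, and $w(X)=0$ otherwise. We also put $w(X)=0$ when $\Delta(X)=0$.

\begin{lemma}\label{lem:const}
The number $m(X)$ is finite. There is a constant $c$, independent of $k$ and $X$, such that $w$ is constant on the class of $X$ modulo $(\varpi\Delta(X))^c$.
\end{lemma}
\begin{proof}
By Corollary \ref{cor:orbits}, the entries of $\gamma^{\pm1}$ satisfy fixed monic equations whose coefficients are polynomials in $\tX$, $\gamma\tX$ and $1/\Delta$. So if $X$ and $\gamma X$ are integral, a fixed power of $\Delta(X)$ clears the denominators of $\gamma^{\pm1}$. This proves both assertions for $m$.

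An isotropic $n$-space over $F$ is an $\cO$-point of one of the standard charts of the Grassmannian. On that chart, Lemma \ref{lem:sing}(c) and the Nullstellensatz show that a fixed power of $\Delta$ lies in the ideal generated by the isotropy equations and the maximal minors of their Jacobian. Hensel's lemma gives the assertion for solubility.
\end{proof}

Write $X=\bar X+\varpi\dot X+\cdots$ with coefficients in $k$, and call $(\bar X,\dot X)$ the \emph{jet} of $X$. The tangent vector $\dot X$ is a quadratic form that vanishes at $\bu$.

\begin{lemma}\label{lem:generic}
There is a closed set $\cB\subset\{\Delta=0\}\times V$ over $\F_q$, of codimension at least $2$ in $V\times V$, with the following property. If $\Delta(X)\ne0$ and the jet of $X$ is not in $\cB$, then $w(X)=1$ and $a_X$ is minimal.
\end{lemma}
\begin{proof}
Consider triples $(\bar X,x_0,[e])$, where $e$ is a singular vector for $x_0$. The pairs $(x_0,[e])$ with $Q_\infty(e)=0$ and $[e]\ne[\bu]$ form an irreducible variety of dimension $2n+1$. Given such a pair, $Q_{x_0}$ can be any form on $E/e$ with value $1$ at $\bu$. So the triples form an irreducible variety of dimension $\dim V-1$.

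Put $E_0=e^\perp/e$, where $\perp$ refers to $B_\infty$. It carries a pencil of the same type, with $n-1$ in place of $n$. Call a triple \emph{good} if
\begin{itemize}
\item[(i)] the pencil on $E_0$ has no singular vector;
\item[(ii)] $B_{x_0}$ is nondegenerate on $E_0$;
\item[(iii)] $Q_{x_0}$ has zero radical on $E/e$.
\end{itemize}
Each condition is open and nonempty. Let $\cB$ be the closure of the set of jets for which $\bar X$ belongs to a triple that is not good, or to a triple with $\dot X(e)=0$. It has codimension at least $2$. Assume that the jet of $X$ is not in $\cB$.

\emph{Minimality.} This is clear if $\bar X\in V^\circ$. Otherwise $D_{\bar X}$ is $(x-x_0)^2$ times the discriminant of $E_0$, so by (ii) it has a root of multiplicity exactly $2$. A non-minimal equation would give $D_{\bar X}=4(x-b)^N$.

\emph{Solubility.} By Lemma \ref{lem:sing}(c) and Hensel's lemma, it is enough to find an isotropic $n$-space for $\bar X$ over $k$ that contains no singular vector. If $\bar X\in V^\circ$, this follows from Proposition \ref{prop:torsor} and Lang's theorem.

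Otherwise the triple is unique. Indeed, a singular vector for another value of $x$ would lie in $e^\perp$ and contradict (i), and a second one for $x_0$ would contradict (iii). So $x_0$ and $[e]$ are defined over $k$. By (i) and the case just treated, $E_0$ contains an isotropic space $\Lambda_0$ of dimension $n-1$ over $k$. The $n$-spaces in $E/e$ that contain $\Lambda_0$ and on which $Q_{x_0}$ vanishes form a smooth conic. At most two of its $|k|+1$ rational points lie in $E_0$. Choose another one, and let $\widehat\Lambda\subset E$ be its preimage.

On $\widehat\Lambda$ we have $Q_{x_0}=0$, and $Q_\infty$ vanishes on the hyperplane $\widehat\Lambda\cap e^\perp$. Hence $Q_\infty=B_\infty(e,\cdot)\,\mu$ on $\widehat\Lambda$ for a linear form $\mu$. Polarizing at $e$ gives $\mu(e)=1$. So $\ker\mu$ is the required space.

\emph{The equality $m(X)=1$.} Suppose $m(X)>1$. Then both forms are integral on a second lattice of the same volume as $E_\cO$. In a suitable basis $(e_i)$ of $E_\cO$, that lattice is $\bigoplus\varpi^{-b_i}\cO e_i$, where $\sum b_i=0$ and some $b_i\ne0$. Since
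$$\sum_{j\ge1}|\{i:b_i\ge j\}|=\sum_{j\ge1}|\{i:b_i\le-j\}|,$$
there is a $j\ge1$ for which the left summand is nonzero and at least the right one. Let $I$ be spanned by the $e_i$ with $b_i\ge j$, and $I'$ by those with $b_i>-j$. Both forms vanish modulo $\varpi^2$ on $I$, and $I$ is orthogonal to $I'$ modulo $\varpi$. By Lemma \ref{lem:sing}(b), the reduction of $I$ contains a singular vector $e$ over $\bar k$. On any lift of $e$, the form $Q_{x_0}$ takes the value $\varpi\dot X(e)$ modulo $\varpi^2$. A lift in $I$ gives $\dot X(e)=0$, a contradiction.
\end{proof}

Give $V(\cO)$ and $S(\cO)$ volume $1$, and put
$$\vol G(\cO)=|G(k)|/|k|^{\dim G}=\prod_{i=1}^n(1-|k|^{-2i}).$$

\begin{proposition}\label{prop:mass}
For every measurable $U(\cO)$-stable set $\Theta\subset S(\cO)$,
$$\int_{V(\cO)}w(X)\,1_\Theta(a_X)\,dX=\vol G(\cO)\cdot\vol\Theta.$$
\end{proposition}
\begin{proof}
Work over $\F_q$. Let $\omega_{\tV}$ and $\omega_S$ be the standard volume forms, and let $\omega_G$ be a bi-invariant one. Let $\omega_J$ be a nowhere vanishing relative invariant form on $J$. It exists because $S^\circ$ has trivial Picard group. The two torsor structures give two volume forms on $Z$, so
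$$\omega_{\tV}\wedge\omega_J=u\cdot\omega_S\wedge\omega_J\wedge\omega_G$$
for a unit $u$ on $Z$. Since $G$ has only constant units and $J$ is proper, $u$ comes from $S^\circ$.

Integrate the function $1/(m(X)\vol J_a(F))$ over the points of $Z(F)$ with $\tX$ integral and $a\in\Theta$, using the form on the left. The fibre over $\tX$ is empty unless $X$ is soluble, and then it has volume $\vol J_a(F)$. So we obtain the integral in the statement.

Now use the map $\rho$ and the form on the right. By Proposition \ref{prop:int}, every fibre over a point of $J_a(F)$ contains a point with $\tX$ integral. Such points form a subset of that fibre of volume $m(X)\vol G(\cO)$. Therefore
\begin{equation}\label{eq:mass}
\int_{V(\cO)}w(X)\,1_\Theta(a_X)\,dX=\vol G(\cO)\int_\Theta|u(a)|\,da.
\end{equation}

It remains to show that $u$ is constant. Take $\Theta=S(\cO)$ and let $k$ vary. Suppose $u$ has a pole along a divisor of $S$. For suitable $k$ there is a smooth $k$-point of the reduced polar divisor that is not on the zero divisor. The integral over its residue disc diverges, whereas the left side of \eqref{eq:mass} is at most $1$. So $u$ is a polynomial.

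If $u$ were nonconstant, the Lang--Weil estimate would give $\int|u|\le1-1/(2|k|)$ for arbitrarily large $k$. But the left side of \eqref{eq:mass} is $1-O(|k|^{-2})$ by Lemma \ref{lem:generic}. Hence $u\in\F_q^\times$.
\end{proof}

From now on we put $w_v(X)=w(X)1_{\Theta_v}(a_X)$ for $X\in V(\cO_v)$.

\subsection{Density of sections}

Let $Y$ be an affine space over $\F_q$, and fix a place $v_0$. A \emph{box of size $d$} is a group
$$\Gamma=Y(K)\cap\gamma Y(\widehat\cO),\qquad\gamma=\operatorname{diag}(\varpi_{v_0}^{-m_i})\,\gamma_0,\qquad m_i\asymp d.$$
Here $\gamma_0$ belongs to a fixed finite set of invertible adelic matrices with almost all components $1$. For $X\in\Gamma$ put $X_v=\gamma_v^{-1}X\in Y(\cO_v)$.

\begin{proposition}\label{prop:sieve}
Let $\Gamma$ be a box of size $d$.
\begin{itemize}
\item[(a)] Let $\Delta\ne0$ be a polynomial on $Y$, and let $\cB\subset\{\Delta=0\}\times Y$ be closed of codimension at least $2$ in $Y\times Y$. Let $w_v:Y(\cO_v)\to[0,1]$ be functions with the following two properties at every $X$ with $\Delta(X)\ne0$. First, $w_v$ is constant on the class of $X$ modulo $(\varpi_v\Delta(X))^c$, for a fixed $c$. Second, for $v$ outside a fixed finite set, $w_v(X)=1$ if the jet of $X$ with respect to some uniformizer is not in $\cB$. Then
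$$\frac1{|\Gamma|}\sum_{X\in\Gamma}\prod_vw_v(X_v)=\prod_v\int w_v+O(q^{-\delta d}).$$
\item[(b)] For each $v$ of large degree, let $\Xi_v\subset Y(\cO_v/\varpi_v^2)$ have density $\gg1$. Then the proportion of $X\in\Gamma$ with $X_v\notin\Xi_v$ for all such $v$ is $O(q^{-\delta d})$.
\end{itemize}
\end{proposition}
\begin{proof}
By Riemann--Roch, $\Gamma$ is exactly equidistributed modulo every effective divisor whose degree is at most a small fixed multiple of $d$. Put $d_0=\lfloor\eta d\rfloor$, with $\eta>0$ so small that this covers all moduli of degree $O(d_0)$ used below.

For (b), the events $X_v\in\Xi_v$ with $\deg v=d_0$ are pairwise independent, and there are $\gg q^{d_0}/d_0$ of them. Chebyshev's inequality gives the result.

For (a), choose $\theta\in K$ with $d\theta\ne0$. Let $\Sigma$ be a fixed finite set of places outside which $\gamma_v=1$, the second property holds, $\theta$ is regular and $d\theta$ does not vanish. Call $X$ \emph{bad} at $v$ if $v\in\Sigma$ or if $(X,dX/d\theta)$ reduces into $\cB$. For $v\notin\Sigma$ this reduction is the jet of $X$ for a suitable uniformizer.

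\emph{Large places.} We claim that the proportion of $X$ that are bad at some place of degree greater than $d_0$ is $O(dq^{-d_0})$.

A uniformly random element of $\Gamma$ can be written $X=X_*+X_0^p+\theta X_1^p$, with powers taken coordinatewise. Here $X_*$ is uniform in $\Gamma$. The coordinates of $X_0$ and $X_1$ are independent uniform sections of a suitable divisor of degree $\gg d$ supported on $\Sigma$. Then $dX/d\theta=dX_*/d\theta+X_1^p$. Fix $X_*$, and list the coordinates of $dX/d\theta$, followed by those of $X$, as $z_1,z_2,\dots$. They are regular outside $\Sigma$ and have degree $O(d)$. Given the earlier coordinates, each $z_l$ takes any given value modulo a place of degree greater than $d_0$ with probability $O(q^{-d_0})$.

We prove the bound for every irreducible $\cB\subset\mathbb A^l$ of codimension at least $2$, by induction on $l$. Let $\cB_0$ be the closure of its projection to $\mathbb A^{l-1}$. If $\cB=\cB_0\times\mathbb A^1$, the induction hypothesis applies. Otherwise choose a nonzero polynomial $P_0$ vanishing on $\cB_0$, and a polynomial $P_1$ vanishing on $\cB$ whose leading coefficient $P_2$ in $z_l$ is not identically zero on $\cB_0$. The induction hypothesis handles $\cB_0\cap\{P_2=0\}$. The event $P_0(z)=0$ has probability $O(q^{-d_0})$. If $P_0(z)\ne0$, it vanishes at $O(d)$ places. At each such place of degree greater than $d_0$ where $P_2(z)$ does not vanish, $P_1(z)$ vanishes with conditional probability $O(q^{-d_0})$. This proves the claim.

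\emph{Small places.} For $j\ge1$, let $T_{v,j}\subset Y(\cO_v)$ be the set of bad points with $v(\Delta)\ge j-1$. It is defined modulo $\varpi_v^{2j}$. After a polynomial automorphism of $Y$, the polynomial $\Delta$ is a constant times a monic polynomial of some degree $b$ in one variable. Hence
$$\vol T_{v,j}\ll\min(q_v^{-2},q_v^{-(j-1)/b}).$$
For an effective divisor $\fd=\sum j_vv$, put $\mu_\fd=\prod_{v\mid\fd}\vol T_{v,j_v}$. The Euler product $\sum\mu_\fd q^{\varepsilon\deg\fd}$ converges for some $\varepsilon>0$, so
\begin{equation}\label{eq:tail}
\sum_{\deg\fd>d_0}\mu_\fd\ll q^{-\varepsilon d_0}.
\end{equation}
The function $u_{v,j}=(w_v-1)1_{v(\Delta)=j-1}$ is supported on $T_{v,j}$ and is defined modulo $\varpi_v^{cj}$. Put $u_\fd=\prod_{v\mid\fd}u_{v,j_v}$. By equidistribution and \eqref{eq:tail}, the mean of $\sum_{\deg\fd\le d_0}u_\fd$ over $\Gamma$ is $\prod\int w_v+O(q^{-\varepsilon d_0})$.

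We compare this truncated sum with $\prod w_v$. A nonzero function of degree $O(d)$ vanishes at $o(d)$ places. So for every $X$, at most $q^{o(d)}$ of the terms $u_\fd(X)$ are nonzero, and the two functions differ by at most $q^{o(d)}$. The $X$ with some $\Delta(X_v)=0$ have proportion $O(q^{-\delta d})$, by equidistribution. For the others, put
$$\fd(X)=\sum_{v\text{ bad}}\big(1+v(\Delta(X_v))\big)v.$$
If $\deg\fd(X)\le d_0$, the two functions agree. If not, then either $X$ is bad at a place of degree greater than $d_0$, or there is $\fd\le\fd(X)$ with $d_0<\deg\fd\le2d_0$. By the claim and \eqref{eq:tail}, these $X$ have proportion $O(q^{-\delta d})$.
\end{proof}

\begin{lemma}\label{lem:hilbert}
In a box of size $d$ in $V$, all but a proportion $O(q^{-\delta d})$ of the elements $X$ have $\Delta(X)\neq0$, $J_X[2](K)=0$, and nonzero class in $H^1(K,J_X[2])$.
\end{lemma}
\begin{proof}
We apply Proposition \ref{prop:sieve}(b) to each of the last two properties, using sets $\Xi_v$ on which $\Delta$ is a unit. Let $k$ be the residue field at a place of large degree. By Corollary \ref{cor:orbits}, a $U$-stable subset of $S^\circ(\cO_v/\varpi_v^2)$ of density $\gg1$ has preimage of density $\gg1$ in $V(\cO_v/\varpi_v^2)$.

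If $p$ is odd, require $h^2+4f$ to be irreducible over $k$. This gives $J[2](K_v)=0$. Let $p=2$. A nonzero point of $J(K_v)$ has a unique Mumford representation $(P_1,P_2)$, with $P_1$ monic, $\deg P_2<\deg P_1\le n$ and $P_1\mid P_2^2+hP_2-f$. It has order $2$ exactly when $P_1\mid h$. So it is enough to require that $h$ be irreducible of degree $n$ over $k$, and that $f$ be a nonsquare in $(\cO_v/\varpi_v^2)[x]/(h)$. Squares have density $|k|^{-n}$ in this ring, so the condition has density $\gg1$.

Next, a proportion $\gg1$ of the $a\in S^\circ(k)$ have $J_a[2](k)\ne0$. Indeed, it suffices that $h^2+4f$ (or $h$, if $p=2$) have a root in $k^\times$. Each element of $k^\times$ is a root with probability $1/|k|$, and a nonzero polynomial of this kind has at most $N$ roots. For such $a$, at least half of $\tV_a(k)$ has nonzero class, by Corollary \ref{cor:orbits}(c). If $X$ has class zero over $K$, then $\rho(\Lambda)=0$ for some $\Lambda$ over $K$. Since $Z\to\tV^\circ$ is proper, the reduction of $X$ has class zero whenever it lies in $V^\circ$.
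\end{proof}

\subsection{Principal bundles and reduction theory}\label{sec:bundles}

We use three standard facts about $\SO(W)$, all valid in every characteristic.

First, a torsor over $K$ that is trivial at every place is trivial. This follows from $H^1(K,\operatorname{Spin}(W))=1$ \cite{Har75} and the Hasse principle for the Brauer group. The same then holds for $G$.

Second, the Tamagawa number of $\SO(W)$ is $2$ \cite{Har74,BD}. In terms of $\SO(W)$-bundles $\cW$ on $C$, this says
\begin{equation}\label{eq:siegel}
\sum_\cW\frac1{|\Aut\cW|}=2\,q^{(g-1)N(N-1)/2}\prod_v\vol G(\cO_v)^{-1}.
\end{equation}

Third, every bundle has a Borel reduction whose simple roots have degree bounded below \cite{Har69}. Conjugation by an antidominant element of the torus keeps a compact set of unipotent ad\`eles bounded. So every bundle is represented by an ad\`ele $\mu(\varpi_{v_0}^{-1})\gamma_0$, where $\mu$ is a dominant cocharacter and $\gamma_0$ lies in a fixed finite set of ad\`eles of the Borel subgroup, with almost all components $1$. Fix such representatives. In the same way, choose the id\`ele $\lambda$ of $\cL$ to be a power of $\varpi_{v_0}$ times one of finitely many id\`eles.

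The vector bundle $\cW$ then has a full flag $\cW_1\subset\dots\subset\cW_N$. For $i\le n$, the form vanishes on $\cW_i$ and $\cW_{N-i}=\cW_i^\perp$. The graded pieces have degrees $t_i+O(1)$, where the integers $t_i$ are determined by $\mu$ and satisfy
$$t_1\ge\dots\ge t_N,\qquad t_{N+1-i}=-t_i.$$
Each $t$ occurs for $O(1)$ bundles. Counting unipotent automorphisms gives
\begin{equation}\label{eq:aut}
|\Aut\cW|\gg q^{R(t)},\qquad R(t)=\sum_{i<j}(t_i+t_j)_+=\sum_{i=1}^n(N-2i)t_i.
\end{equation}
In particular, the bundles with $t_1>d/2$ contribute $O(q^{-\delta d})$ to \eqref{eq:siegel}.

\begin{lemma}\label{lem:split}
Let $0\to\cO_C\bu\to\cE\to\mathcal N\to0$ be exact, where $\mathcal N$ is filtered by line bundles whose degrees exceed a constant depending only on $C$. If $\cE$ carries a quadratic form $X:\cE\to\cO_C$ with $X(\bu)=1$, then the sequence splits.
\end{lemma}
\begin{proof}
Let $B$ be the polar form. For odd $p$, the map $B(\bu,\cdot)/2$ is a splitting.

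Let $p=2$. Then $B(\bu,\cdot)$ factors through $\mathcal N$, so it vanishes by positivity. Next $B$ factors through $\mathcal N\otimes\mathcal N$, so it vanishes too. Hence $X$ is additive. It defines a linear map $\mathrm{Fr}^*\cE\to\cO_C$ that splits the Frobenius pullback of the sequence. The extension class therefore lies in the kernel of
$$H^1(\mathcal N^*)\to H^1(\mathcal N^*\otimes\mathrm{Fr}_*\cO_C).$$
This kernel is a quotient of $H^0(\mathcal N^*\otimes(\mathrm{Fr}_*\cO_C/\cO_C))$, which vanishes when the degrees are large.
\end{proof}

\subsection{Counting}\label{sec:count}

We estimate
$$\mathcal S_\cL=\sum_{a\in\cA_\cL}\big(|\Sel_2(J_a)|-1\big).$$
By Corollary \ref{cor:orbits}, Proposition \ref{prop:int} and the Hasse principle, $\Sel_2(J_a)$ is the set of everywhere locally soluble $G(K)$-orbits in $\tV_a(K)$.

Consider pairs consisting of a coset $\gamma\in G(\mathbb A_K)/\lambda G(\widehat\cO)\lambda^{-1}$ and a point $\tX\in\tV^\circ(K)\cap\gamma\lambda\tV(\widehat\cO)$. Give such a pair the weight $\mathbf w=\prod_vw_v(\lambda_v^{-1}\gamma_v^{-1}X)$. By Proposition \ref{prop:int} and the definition of $m$, the weights of the pairs with a given $\tX$ add up to $1$ if $\tX$ is locally soluble and has equation in $\cA_\cL$. Otherwise they are all zero. For fixed $\gamma$, each $X$ has exactly $|U(\cL)|$ lifts $\tX$, because positive powers of $\cL$ have no $H^1$.

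Modulo $G(K)$, a coset $\gamma$ is a bundle $\cW$ together with an extension
$$0\to\cO_C\bu\to\cE\to\cW\otimes\cL^{-1}\to0,$$
and $X$ is a quadratic form $\cE\to\cO_C$ with $X(\bu)=1$. Extensions are classified by $H^1(\cW^*\otimes\cL)$ and have automorphism group $H^0(\cW^*\otimes\cL)$. Counting the pairs modulo $G(K)$ in two ways gives
\begin{equation}\label{eq:unfold}
\mathcal S_\cL=|U(\cL)|\sum_\cW\frac{\Phi(\cW)}{|\Aut\cW|},\qquad
\Phi(\cW)=\frac1{|H^0(\cW^*\otimes\cL)|}\sum_\cE{\sum_X}'\,|J_X[2](K)|\,\mathbf w(X).
\end{equation}
The prime restricts the sum to $X$ with $\Delta(X)\ne0$ and nonzero class.

Put $d'=d+c$, with $c$ a large constant. If $t_i>d'$ and some $X$ exists, Lemma \ref{lem:split} lifts $\cW_i\otimes\cL^{-1}$ to a subbundle $I_i\subset\cE$. For reasons of degree, $I_i$ is isotropic and orthogonal to $\bu$. There are four cases.

\medskip\noindent\textbf{Case 1:} $t_1\le d/2$. The extension splits, and the forms $X$ make up the box
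$$H^0(\cW^*\otimes\cL)\oplus H^0(\Sym^2\cW^*\otimes\cL^2).$$
By Lemmas \ref{lem:const} and \ref{lem:generic}, Proposition \ref{prop:sieve} applies. Together with Lemma \ref{lem:hilbert} and Proposition \ref{prop:mass}, it gives, uniformly in $\cW$,
\begin{equation}\label{eq:body}
\Phi(\cW)=q^{(2d+1-g)N(N+1)/2}\Big(\prod_v\vol G(\cO_v)\vol\Theta_v+O(q^{-\delta d})\Big).
\end{equation}

\medskip\noindent\textbf{Case 2:} $t_i-t_{i+1}>2d'$ for some $i\le n$. Let $I'\subset\cE$ be the preimage of $\cW_{N-i}\otimes\cL^{-1}$. All graded pieces of $I_i\otimes I'$ have positive degree, so $I_i$ and $I'$ are orthogonal for the whole pencil. Their ranks add up to $2n+2$. By Lemma \ref{lem:sing}, $\Delta(X)=0$. Hence $\Phi(\cW)=0$.

\medskip\noindent\textbf{Case 3:} $t_n>d'$. Suppose $\Delta(X)\ne0$, and let $\Lambda$ be the generic fibre of $I_n$. Then $\bu$ is a global section of $M=\pi_*\cM$, and $\varphi(\bu)$ vanishes only at $\infty$. So $\cM\cong\cO(O)$ and $\rho(\Lambda)=0$. Again $\Phi(\cW)=0$. (Cases 2 and 3 are the analogues of the reducibility criteria in \cite{BG}.)

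\medskip\noindent\textbf{Case 4:} $t_1>d/2$, $t_n\le d'$, and all the differences $\alpha_i=t_i-t_{i+1}$ are at most $2d'$. There are $O(d^n)$ such bundles. Let $l$ be the number of indices with $t_i>d'$. An extension that carries some $X$ comes from $H^1((\cW/\cW_l)^*\otimes\cL)$. This group has bounded size, because the degrees of the graded pieces are bounded below. For each extension there are at most $|H^0(\cW^*\otimes\cL)|\,|H^0(\Sym^2\cW^*\otimes\cL^2)|$ forms. By \eqref{eq:aut},
$$\frac{\Phi(\cW)}{|\Aut\cW|}\ll q^{N(N+1)d+\epsilon(t)},\qquad\epsilon(t)=\sum_{i\le j}(t_i+t_j-2d')_+-\sum_{i<j}(t_i+t_j)_+.$$
The terms with $j=N$ in the first sum vanish. Match each other term $(i,j)$ with the term $(i,j+1)$ of the second sum, which is at least as large. Keeping only the differences with $j=N-1-i$, we find
$$\epsilon(t)\le-\sum_{i=1}^n\big(\alpha_i-(\alpha_i+\alpha_{i+1}-2d')_+\big)=-\sum_{i=1}^n\min(\alpha_i,2d'-\alpha_{i+1}).$$
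Here $\alpha_{n+1}=\alpha_n=t_n\le d'$. If all $\alpha_i\le d'$, the last sum is $t_1$. Otherwise the largest $i\le n$ with $\alpha_i>d'$ contributes at least $d'$. So $\epsilon(t)\le-d/2$. This case contributes $O(d^nq^{N(N+1)d-d/2})$ to the sum over $\cW$.

\subsubsection{Average size of 2-Selmer groups}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Riemann--Roch gives $|S(\cL)|=|U(\cL)|\,q^{N(N+1)d+N(1-g)}$. Insert the four cases into \eqref{eq:unfold} and use \eqref{eq:siegel}. The result is
$$\mathcal S_\cL=|S(\cL)|\Big(2\prod_v\vol\Theta_v+O(q^{-\delta d})\Big).$$
Proposition \ref{prop:sieve}(a), applied to the box $S(\cL)$ and the functions $1_{\Theta_v}$, gives
$$|\cA_\cL|=|S(\cL)|\Big(\prod_v\vol\Theta_v+O(q^{-\delta d})\Big).$$
By Proposition \ref{prop:eq}, the average is $1+\mathcal S_\cL/|\cA_\cL|=3+O(q^{-\delta d})$.
\end{proof}

\section{Hyperelliptic curves with a marked Weierstrass point and a marked non-Weierstrass point}

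\subsection{Weierstrass equation and height}\label{sec:height2}

Move $P$ to $(0,0)$. The equations then form the affine space $S'=\{f(0)=0\}\subset S$. The permitted substitutions form the group $U'=\{r(0)=0\}\subset U$. The point $P$ is not a Weierstrass point exactly when $h(0)\ne0$. So we replace $\Delta$ by $h(0)\Delta$, and write $S'^\circ$ for the locus where this is invertible.

Define $\cL_H$, the height, the sets $\Theta'_v$ of minimal equations, congruence conditions and $\cA'_\cL$ as before, now using $S'$ and $U'$. Non-minimal equations again reduce into a set of codimension at least $2$. Proposition \ref{prop:eq} holds with the same proof. We call $0$ and $\kappa(P-O)$ the \emph{marked classes}.

\subsection{The representation and its stabilizer group}

Let $(E',Q')$ be the sum of $n+1$ hyperbolic planes over $\Z$, and let $\bu'=(1,1)$ in the last plane. The orthogonal group acts transitively on the affine quadric $Q'=1$. The stabilizer of $\bu'$ is $G''\times\Z/2$, where $G''\cong\SO(\bu'^\perp)\cong\SO(W)$ and the involution exchanges the last two coordinates. Put
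$$V'=\{A\in\Hom(E,E'):A\bu=\bu'\},\qquad G'=G\times G''.$$
Scalings multiply $A|_W$ by $\lambda$. The quotient of $V'$ by the unipotent radical of $G'$ is $\Hom(W,E'/\bu')$. When $2$ is invertible, this is the representation used in \cite{Sha,Dao}.

For $A\in V'$ put $X=Q'\circ A\in V$. Then $D_X(0)=(\det A)^2$. By \eqref{eq:half}, $r_A=(\det A-h_X(0))/2$ is a polynomial in $A$ over $\Z$. Define
$$\tV'=V'\times U'\longrightarrow\tV,\qquad(A,r)\longmapsto(X,r_A+r).$$
The resulting equation lies in $S'$ and has $h(0)=\det A$. As before, $G'$ acts on $\tV'$ over $S'$.

\begin{proposition}
The map $\tV'^\circ\to\tV\times_SS'^\circ$ is a $G''$-torsor. Hence Proposition \ref{prop:torsor} and Corollary \ref{cor:orbits} hold for $G'$, $\tV'$ and $Z'=Z\times_{\tV}\tV'^\circ$.
\end{proposition}
\begin{proof}
Over the locus where $D_X(0)$ is invertible, the map $A\mapsto X$ is a torsor under $G''\times\Z/2$. Its quotient by $G''$ maps, through $r_A$, to the \'etale double cover $r^2+h_X(0)r=f_X(0)$. The involution changes the sign of $\det A$, so it sends $r_A$ to $-h_X(0)-r_A$. This map of double covers is therefore an isomorphism. A point of the second cover is exactly a value of $r(0)$ for which $r\cdot a_X$ lies in $S'$.
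\end{proof}

\subsection{Integral orbits and local densities}

Define $m(A)$ and $w(A)$ using $G'$ and $V'$. Here $A$ is called soluble when $X$ is.

\begin{proposition}\label{prop:local2}
Propositions \ref{prop:int} and \ref{prop:mass} and Lemmas \ref{lem:const} and \ref{lem:generic} hold for $(G',V',S')$.
\end{proposition}
\begin{proof}
\emph{Integrality.} Given $a$ and a point of $J_a(F)$, take $\tX=(X,r)$ from Proposition \ref{prop:int}. Over $F$ the form $X$ is nondegenerate, vanishes on an $n$-space, and has split discriminant algebra $y^2+h(0)y=0$. So it is hyperbolic.

Choose a maximal lattice $\widehat E\supset E_\cO$ on which $X$ is integral. A primitive vector $e\in\widehat E$ with $X(e)=0$ pairs to a unit with some vector, since otherwise $e/\varpi$ could be adjoined. By induction, $\widehat E$ is a sum of hyperbolic planes. The isometries $(\widehat E,\bu)\to(E',\bu')$ form a torsor over $\cO$ under $G''\times\Z/2$. Its quotient by $G''$ has the $F$-point $r(0)$, which extends to $\cO$. The fibre over this point is a $G''$-torsor, hence trivial. Restricting an isometry in this fibre to $E_\cO$ gives the required $A\in V'(\cO)$.

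\emph{The exceptional jets.} Let $\cB'$ be the closure of the set of jets of $A$ for which one of the following holds:
\begin{itemize}
\item $\det\bar A\ne0$ and the jet of $X$ lies in $\cB$;
\item $\det\bar A=0$ and $\Delta(\bar X)=0$.
\end{itemize}
The first set has codimension at least $2$, because $V'\to V$ is smooth where $\det A\ne0$. For the second, the divisor $\det A=0$ is irreducible, so we need only one point on it with $\Delta\ne0$. Over $\bar\F_q$, take a pencil whose curve is smooth and has a Weierstrass point above $x=0$. Then $X$ has a radical of dimension one. By Witt's theorem, the quotient by this radical embeds in $E'$ with $\bu\mapsto\bu'$. This gives such a point.

Suppose the jet of $A$ is not in $\cB'$. By Lemma \ref{lem:generic}, $X$ is soluble, the equation is minimal, and $m(X)=1$. To obtain $m(A)=1$, we must show that $E_\cO$ lies in only one unimodular lattice for $X$. This is clear if $\det A$ is a unit. Otherwise $\bar X\in V^\circ$, so its radical has dimension one. Then $E_\cO$ is the sum of $n$ hyperbolic planes and a binary lattice that represents a unit. The hyperbolic planes split off from every integral overlattice. Identify the binary space with $F\times F$ so that the form is a unit times $\xi\eta$ and the lattice contains $(1,1)$. Every vector of an integral overlattice has $\xi\eta\in\cO$ and $\xi+\eta\in\cO$. So $\cO\times\cO$ is the only unimodular one.

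The proofs of Lemma \ref{lem:const} and Proposition \ref{prop:mass} now apply without change.
\end{proof}

\begin{lemma}\label{lem:hilbert2}
In a box of size $d$ in $V'$, all but a proportion $O(q^{-\delta d})$ of the elements lie over $S'^\circ$, have $J[2](K)=0$, and have unmarked class. The two marked classes are distinct for all but a proportion $O(q^{-\delta d})$ of $\cA'_\cL$.
\end{lemma}
\begin{proof}
The local conditions in the proof of Lemma \ref{lem:hilbert} still have density $\gg1$ in $S'$. For odd $p$, the only new constraint is that $f+h^2/4$ has square constant term. Half of the monic irreducible polynomials of odd degree $N$ have this property, as one sees by scaling $x$ by a nonsquare. For $p=2$, the class of $f$ modulo $h$ is still uniformly distributed when $h(0)$ is a unit. The argument about roots in $k^\times$ is unchanged. The argument for the zero class applies to each marked class in turn. This proves the first assertion.

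For the second, by Proposition \ref{prop:sieve}(b) it is enough to show that $P-O\notin2J(k)$ for a proportion $\gg1$ of $S'^\circ(k)$. Translation identifies $S'^\circ(k)\times k^2$ with the set of pairs $(a,P)$, where $a\in S^\circ(k)$ and $P\in H_a(k)$ is not a Weierstrass point. For a proportion $\gg1$ of the $a$, the group $J_a(k)$ has a character $\chi$ of order $2$. Weil's bound gives $\sum_P\chi(P-O)=O(|k|^{1/2})$, so $\chi(P-O)=-1$ for about half of the points $P$.
\end{proof}

\subsection{Counting}

Let $\mathcal S'_\cL$ be the total number of unmarked Selmer elements of the $J_a$ with $a\in\cA'_\cL$. As in \eqref{eq:unfold},
$$\mathcal S'_\cL=|U'(\cL)|\sum_{\cW,\cE'}\frac{\Phi(\cW,\cE')}{|\Aut\cW|\,|\Aut\cE'|}.$$
Here $(\cE',\bu')$ runs over $G''$-bundles, and $\Phi$ is the weighted count of extensions $\cE$ with a map $A:\cE\to\cE'$ that lies over $S'^\circ$ and has unmarked class. Put $\mathcal Y=\cE'/\bu'$. The pair $(\cE,A)$ is equivalent to the induced map
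$$A_0:\cW\otimes\cL^{-1}\to\mathcal Y,$$
because $\cE$ is the pullback of $\cE'$ along $A_0$.

Reduction theory gives a flag $\mathcal F_1\subset\dots\subset\mathcal F_n\subset\bu'^\perp$ on which $Q'$ vanishes. It induces a full flag of $\mathcal Y$: for $j\le n$, the step $\mathcal Y_j$ is the image of $\mathcal F_j$, and $\mathcal Y_{N-j}=\mathcal F_j^\perp/\bu'$. The graded pieces have degrees $s_j+O(1)$, where $s$ has the same symmetry as $t$. With $d'=d+c$ as before, and omitting the twist by $\cL^{-1}$ from the notation,
\begin{equation}\label{eq:vanish}
t_i-s_j>d'\quad\Longrightarrow\quad A_0(\cW_i)\subset\mathcal Y_{j-1}.
\end{equation}
Since $\det A\ne0$, only bundles with $|t_i-s_i|\le d'$ for all $i$ contribute. We assume this from now on. In Cases 2 and 3 we work on the generic fibre.

\medskip\noindent\textbf{Case 1:} $s_1+t_1\le d/2$. The extension splits and the maps $A$ form a box. Propositions \ref{prop:sieve} and \ref{prop:local2} and Lemma \ref{lem:hilbert2} give
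$$\Phi(\cW,\cE')=q^{N^2(d+1-g)}\Big(\prod_v\vol G'(\cO_v)\vol\Theta'_v+O(q^{-\delta d})\Big).$$

\medskip\noindent\textbf{Case 2:} $t_i-s_{i+1}>d'$ and $s_i-t_{i+1}>d'$ for some $i\le n$. By \eqref{eq:vanish}, $A_0(\cW_i)=\mathcal Y_i$ and $A_0(\cW_{N-i})=\mathcal Y_{N-i}$. So Lemma \ref{lem:sing}(b) applies to $A^{-1}\mathcal F_i$ and $A^{-1}\mathcal F_i^\perp$. Hence $\Delta=0$ and $\Phi=0$ (compare \cite{Sha}).

\medskip\noindent\textbf{Case 3:} $t_n>d'$ or $s_n>d'$. If $t_n>d'$, then $A_0(\cW_n)=\mathcal Y_n$. So $\Lambda=A^{-1}\mathcal F_n$ is isotropic and orthogonal to $\bu$, and the class is zero as in \S\ref{sec:count}.

If $s_n>d'$, then $A_0(\cW_{n+1})=\mathcal Y_{n+1}$. Choose an $(n+1)$-space $\mathcal F^+\supset\mathcal F_n$ on which $Q'$ vanishes. Then $A^{-1}\mathcal F^+$ maps isomorphically onto $\cW_{n+1}$. Let $\Lambda$ be the subspace lying over $\cW_n$, and let $e\in A^{-1}\mathcal F^+$ be outside $\Lambda$. The space $\Lambda$ is isotropic, and $e$ is a global section of $M$ with $\varphi(e)=-xQ_\infty(e)$. So $\cM$ is the line bundle of a point above $x=0$, and $\rho(\Lambda)=\pm(P-O)$. In both situations the class is marked, so $\Phi=0$.

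\medskip\noindent\textbf{Case 4:} the remaining bundles. Counting all maps $A_0$ gives
$$\frac{\Phi(\cW,\cE')}{|\Aut\cW|\,|\Aut\cE'|}\ll q^{N^2d+\epsilon(s,t)},\qquad\epsilon(s,t)=\sum_{i,j}(s_i+t_j-d')_+-R(s)-R(t).$$
The inequalities that define this case force $s_1,t_1=O(d)$, so there are $O(d^{2n})$ bundles. By the next lemma, their total contribution is $O(d^{2n}q^{N^2d-d/2})$.

\begin{lemma}
Suppose that $|s_i-t_i|\le d'$ for all $i$, that $s_n,t_n\le d'$, and that $\min(s_i-t_{i+1},t_i-s_{i+1})\le d'$ for $i<n$. Then $\epsilon(s,t)\le-\min(d',s_1+t_1)$.
\end{lemma}
\begin{proof}
Put $\sigma_l=s_l+t_l$, and group the terms by $l=\min(i,j)$. They vanish unless $l\le n$ and $\max(i,j)\le N-l$. Pairing each index $j$ with $N+1-j$, we obtain $\epsilon=\sum_{l=1}^n\epsilon_l$, where
$$\epsilon_l=-\min(d',\sigma_l)+(s_l-d')_++(t_l-d')_+-\sum_{j=l+1}^n(p_j+p'_j),$$
$$p_j=\min(2s_l,\ s_l+d'-t_j,\ 2d')\ge0,\qquad p'_j=\min(2t_l,\ t_l+d'-s_j,\ 2d')\ge0.$$
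It is enough to show that $\epsilon_l\le-\min(d',\sigma_l)$ for every $l$. By symmetry assume $s_l\ge t_l$. If $s_l\le d'$, the bound is clear.

If $t_l\le d'<s_l$, then $l<n$ and $s_l-d'\le d'\le p_n$, which gives the bound.

Finally let $t_l>d'$. For $l<j\le n$, put $\alpha=s_{j-1}-t_j$ and $\beta=t_{j-1}-s_j$. Since $|\alpha-\beta|\le2d'$, we have
$$\tfrac12(\alpha+\beta)\le\min(\alpha,\beta)+d'\le2d'.$$
So both $p_j$ and $p'_j$ are at least $\frac12(\alpha+\beta)=\frac12(\sigma_{j-1}-\sigma_j)$. The sum telescopes, and
$$\epsilon_l\le\sigma_l-3d'-(\sigma_l-\sigma_n)\le-d'.\qedhere$$
\end{proof}

\subsection{Proof of main theorems}

\begin{proof}[Proof of Theorem \ref{thm:2}]
We have $|S'(\cL)|=|U'(\cL)|\,q^{N^2d+N(1-g)}$. Applying \eqref{eq:siegel} to both factors, the total mass of the pairs $(\cW,\cE')$ is
$$4\,q^{(g-1)N(N-1)}\prod_v\vol G'(\cO_v)^{-1}.$$
By \eqref{eq:aut}, the pairs outside Case 1 have mass $O(q^{-\delta d})$. The four cases therefore give
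$$\mathcal S'_\cL=|S'(\cL)|\Big(4\prod_v\vol\Theta'_v+O(q^{-\delta d})\Big).$$
By Proposition \ref{prop:sieve}(a), this equals $|\cA'_\cL|\,(4+O(q^{-\delta d}))$. By Lemma \ref{lem:hilbert2}, the marked classes contribute $|\cA'_\cL|\,(2+O(q^{-\delta d}))$. The sum of the two gives the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Heights are nonnegative, because the discriminant is a nonzero section of a positive power of $\cL_H$. A curve of bounded height has an equation with coefficients in the powers of one of finitely many line bundles, so there are finitely many such curves.

The proof of Proposition \ref{prop:eq} shows that the weighted number of curves of large height $d$ is $\asymp q^{(N(N+1)-2)d}$ in the first family and $\asymp q^{N^2d}$ in the second. Both grow exponentially. So summing Theorems \ref{thm:1} and \ref{thm:2} over $\cL$ preserves the form of the error term.

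Finally, the rank $r$ of $J_H(K)$ satisfies $2^r\le|\Sel_2(J_H)|$. The inequalities $2r\le2^r$ and $4(r-1)\le2^r$ give the bounds $3/2$ and $5/2$.
\end{proof}

\begin{thebibliography}{Har75}
\addcontentsline{toc}{section}{References}

\bibitem[Ach]{Ach} N. Achenjang, \emph{The average size of 2-Selmer groups of elliptic curves in characteristic 2}, arXiv:2310.08493.

\bibitem[BD]{BD} K. Behrend and A. Dhillon, \emph{Connected components of moduli stacks of torsors via Tamagawa numbers}, Canad. J. Math. 61 (2009).

\bibitem[BG]{BG} M. Bhargava and B. H. Gross, \emph{The average size of the 2-Selmer group of Jacobians of hyperelliptic curves having a rational Weierstrass point}, in Automorphic Representations and $L$-functions, Tata Inst. Fund. Res., 2013.

\bibitem[BS]{BS} M. Bhargava and A. Shankar, \emph{Binary quartic forms having bounded invariants, and the boundedness of the average rank of elliptic curves}, Ann. of Math. 181 (2015).

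\bibitem[BSW]{BSW} M. Bhargava, A. Shankar and X. Wang, \emph{Geometry-of-numbers methods over global fields II: Coregular representations}, arXiv:2604.16978.

\bibitem[Bho]{Bho} U. Bhosle, \emph{Pencils of quadrics and hyperelliptic curves in characteristic two}, J. Reine Angew. Math. 407 (1990).

\bibitem[CFS]{CFS} J. Cremona, T. Fisher and M. Stoll, \emph{Minimisation and reduction of 2-, 3- and 4-coverings of elliptic curves}, Algebra Number Theory 4 (2010).

\bibitem[Dao]{Dao} Dao Van Thinh, \emph{Average size of 2-Selmer groups of Jacobians of hyperelliptic curves over function fields}, arXiv:1711.06147. For the first family see also Pacific J. Math. 319 (2022), 259--305.

\bibitem[dJ]{dJ} A. J. de Jong, \emph{Counting elliptic surfaces over finite fields}, Mosc. Math. J. 2 (2002).

\bibitem[Eke]{Eke} T. Ekedahl, \emph{An infinite version of the Chinese remainder theorem}, Comment. Math. Univ. St. Paul. 40 (1991).

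\bibitem[FC]{FC} G. Faltings and C.-L. Chai, \emph{Degeneration of Abelian Varieties}, Springer, 1990.

\bibitem[Har69]{Har69} G. Harder, \emph{Minkowskische Reduktionstheorie \"uber Funktionenk\"orpern}, Invent. Math. 7 (1969).

\bibitem[Har74]{Har74} G. Harder, \emph{Chevalley groups over function fields and automorphic forms}, Ann. of Math. 100 (1974).

\bibitem[Har75]{Har75} G. Harder, \emph{\"Uber die Galoiskohomologie halbeinfacher algebraischer Gruppen III}, J. Reine Angew. Math. 274/275 (1975).

\bibitem[HLN]{HLN} Q. P. Ho, V. B. Le Hung and B. C. Ngo, \emph{Average size of 2-Selmer groups of elliptic curves over function fields}, Math. Res. Lett. 21 (2014), 1305--1339.

\bibitem[Kne]{Kne} M. Kneser, \emph{Composition of binary quadratic forms}, J. Number Theory 15 (1982).

\bibitem[Kuz]{Kuz} A. Kuznetsov, \emph{Quadric bundles and hyperbolic equivalence}, arXiv:2108.01546.

\bibitem[Loc]{Loc} P. Lockhart, \emph{On the discriminant of a hyperelliptic curve}, Trans. Amer. Math. Soc. 342 (1994).

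\bibitem[MFK]{MFK} D. Mumford, J. Fogarty and F. Kirwan, \emph{Geometric Invariant Theory}, 3rd ed., Springer, 1994.

\bibitem[Poo]{Poo} B. Poonen, \emph{Squarefree values of multivariable polynomials}, Duke Math. J. 118 (2003).

\bibitem[PR]{PR} B. Poonen and E. Rains, \emph{Random maximal isotropic subspaces and Selmer groups}, J. Amer. Math. Soc. 25 (2012).

\bibitem[Rei]{Rei} M. Reid, \emph{The complete intersection of two or more quadrics}, thesis, Cambridge, 1972.

\bibitem[Sha]{Sha} A. N. Shankar, \emph{2-Selmer groups of hyperelliptic curves with marked points}, Trans. Amer. Math. Soc. 372 (2019), 267--304.

\bibitem[ST]{ST} A. Shankar and T. Taniguchi, \emph{Secondary terms in the first moment of $|\Sel_2(E)|$}, preprint, 2024.

\bibitem[Tan]{Tan} H. Tango, \emph{On the behavior of extensions of vector bundles under the Frobenius map}, Nagoya Math. J. 48 (1972).

\bibitem[Tho]{Tho} J. A. Thorne, \emph{On the average number of 2-Selmer elements of elliptic curves over $\F_q(X)$ with two marked points}, Doc. Math. 24 (2019), 1179--1223.

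\bibitem[Wan]{Wan} X. Wang, \emph{Maximal linear spaces contained in the base loci of pencils of quadrics}, arXiv:1302.2385.

\bibitem[Woo]{Woo} M. M. Wood, \emph{Gauss composition over an arbitrary base}, Adv. Math. 226 (2011).

\end{thebibliography}

\end{document}
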